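\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xirr}{X^{\rm irr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The torsion of the odd-twisted Whitehead links]
{A quadratic identity for the $\SL_2$-torsion of the odd-twisted Whitehead links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'enard, Tange, Tran and Ueki showed that the Reidemeister torsion of an
odd-twisted Whitehead link $W_{2n-1}$ vanishes with multiplicity two on the
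geometric component of the $\SL_2\C$-character variety, and that for the
Whitehead link its zeros come from the $(-3,-3)$-surgery. We give a short
proof of both results. It rests on one identity, which says that the product
of the torsion with a sign-twisted copy of itself is a square up to a unit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The divisor of the Reidemeister torsion}
Let $M$ be a link exterior, and let $\Xirr(M)$ be the variety of characters of
irreducible representations $\rho\colon\pi_1(M)\to\SL_2\C$. The Reidemeister
torsion is a function $\tau$ on $\Xirr(M)$. It vanishes where $\rho$ is
\emph{non-acyclic}, that is, where $H_*(M,\rho)\neq0$. This note is about the
divisor $D(\tau)$, which records these zeros together with their orders.

B\'enard \cite{Ben} studied the function $\tau$ for knots. Tange, Tran and
Ueki \cite{TTU} found that for twist knots all of its zeros are double. These
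four authors then proved the two theorems below \cite{BTTU}. Our aim is to
prove them more simply.

\subsection{The Whitehead link $W$ and the $(-3,-3)$-surgery}
Write $W(-3,-3)$ for the closed manifold obtained by surgery of slope $-3$ on
both components of the Whitehead link $W$. Its irreducible characters form a
curve in $\Xirr(S^3-W)$.

\begin{theorem}[{\cite[Theorem 1.1]{BTTU}}]\label{thm.W}
On $\Xirr(S^3-W)$ we have
\[D(\tau)=2\,\Xirr(W(-3,-3)).\]
\end{theorem}

\subsection{Odd-twisted Whitehead links $W_{2n-1}$}
The link $W=W_1$ belongs to the family of two-bridge links $W_{2n-1}$,
$n\in\Z$. For $n=0$ one gets the trivial link, whose torsion is identically
zero, so we assume $n\neq0$ throughout. Then $W_{2n-1}$ is hyperbolic, and the
component of the character variety that contains the holonomy is called
\emph{the geometric component}.

\begin{theorem}[{\cite[Theorem 1.7]{BTTU}}]\label{thm.TW}
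On the geometric component of $\Xirr(S^3-W_{2n-1})$, every curve of $D(\tau)$
has multiplicity exactly two. On each of the other components, either $\tau$
is identically zero or every curve of $D(\tau)$ has multiplicity one.
\end{theorem}

\subsection{A quadratic identity}
The proof of Theorem \ref{thm.TW} in \cite{BTTU}, the only earlier one we know
of, starts from the equation of the character variety, due to Tran
\cite{Tr1,Tr2}, and the formula for $\tau$, due to Nguyen and Tran \cite{NT}.
It proves that the geometric component is smooth by a Jacobian analysis in
four cases. It then produces a square by successive eliminations with rational
functions of Chebyshev polynomials, and ends with a second Jacobian
computation. Theorem \ref{thm.W} is proved there by a separate calculation.

We use instead the following identity on the geometric component
(Lemma \ref{lem.key}):
\[(v-2)\,\tau\,\tau'=-4h^2 .\]
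Here $v\neq2$ is the trace of the commutator of two meridians, $\tau'$ is the
torsion of the representation obtained by changing the signs of both
meridians, and $h$ is an explicit polynomial. It takes two lines to check, and
it has a simple meaning. In suitable coordinates, fixing a generic value of
$v$ gives a conic, and $\tau=0$ is a tangent line to that conic. The identity
also hands us a uniformizer, so no smoothness theorem is needed.

Some parts of the argument come from earlier work. The use of $v$ as a
parameter, the treatment of the non-geometric components, and the two
generators of order three in Section \ref{sec.W} follow \cite{BTTU}; for these
generators see also \cite{GW}. Our coordinate $2z-xy$ is $xy$ times the
parameter $\theta$ in Chen and Yu's description of the character variety of
the Borromean rings \cite{CY}. The formulas of Tran and Nguyen--Tran are
rederived here in about a page, by means of the matrix $ba-ab$, a classical
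device usually attributed to J\o rgensen. Finally, the multiplicity is computed
in \cite[Proposition 4.5]{BTTU} away from the non-geometric components. For
$|n|\geq3$ the divisor also contains curves along which the geometric component
meets them, and our proof covers these curves as well.

\subsection*{Organization of the paper}
Section \ref{sec.pre} fixes the notation. Section \ref{sec.W} determines the
characters of $W(-3,-3)$. Section \ref{sec.TW} computes the torsion, proves
the identity, and deduces Theorems \ref{thm.TW} and \ref{thm.W}.

\section{Preliminaries}\label{sec.pre}

\subsection{Character variety}
The two-bridge presentation of the group of $W_{2n-1}$ is
\[\langle a,b\mid a\omega=\omega a\rangle,\qquad
\omega=c^nad^n,\quad c=bab^{-1}a^{-1},\quad d=a^{-1}b^{-1}ab,\]
where $a,b$ are meridians \cite{Tr2}. Once a representation is given, we use
the same letter for a word and for its matrix, and we identify scalars with
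scalar matrices.

By the Fricke--Vogt theorem (see \cite{Go}), the traces $x=\Tr a$, $y=\Tr b$,
$z=\Tr ab$ identify the character variety of the free group
$\langle a,b\rangle$ with $\C^3$. Moreover
\[v:=\Tr c=\Tr d=x^2+y^2+z^2-xyz-2,\]
and a representation is irreducible if and only if $v\neq2$. We always work in
the open set $\{v\neq2\}$. Put
\[\Delta=v-2,\qquad u=2z-xy,\qquad A=(2-x)(2-y),\qquad B=(2+x)(2+y).\]
Then
\begin{equation}\label{eq.quadric}
AB=u^2-4\Delta,\qquad A+B=8+2xy,\qquad B-A=4(x+y).
\end{equation}

\subsection{Chebyshev polynomials}
Writing $v=\lambda+\lambda^{-1}$, define polynomials in $v$ by
\[T=\lambda^n+\lambda^{-n},\qquad
S=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}},\qquad
R=\frac{T-2}{v-2}.\]
Their degrees are $|n|$, $|n|-1$ and $|n|-1$. From $T^2-4=(v^2-4)S^2$ we get
\begin{equation}\label{eq.pell}
\Delta R=T-2,\qquad (v+2)S^2=R(T+2).
\end{equation}
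The roots of $S$ are $v_j=2\cos(j\pi/n)$ for $0<j<|n|$. They are simple and
different from $\pm2$, and $T(v_j)=2(-1)^j$. By the Cayley--Hamilton theorem,
every $g\in\SL_2\C$ of trace $v$ satisfies
\begin{equation}\label{eq.power}
g^n=E+S\,(g-1),\qquad\text{where } E=(T-\Delta S)/2.
\end{equation}

\subsection{Torsion function}
We recall the standard description of $\tau$ by Fox calculus (cf.\
\cite{Kit}, \cite[Section 2.3]{NT}). Let $r=a\omega a^{-1}\omega^{-1}$. The
twisted cochain complex of the exterior is that of the presentation,
\[0\to\C^2\xrightarrow{\ d^0\ }\C^4\xrightarrow{\ d^1\ }\C^2\to0,\qquad
d^0=\begin{pmatrix}a-1\\ b-1\end{pmatrix},\quad
d^1=\Bigl(\frac{\partial r}{\partial a},\ \frac{\partial r}{\partial b}\Bigr).\]
For an irreducible representation $d^0$ is injective, and $\tau$ is the
determinant of the induced map $\C^4/\operatorname{im}d^0\to\C^2$ with respect
to the natural volume forms. So $\tau$ is a regular function on $\Xirr$ whose
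zeros are exactly the non-acyclic characters. Write $\partial$ for the Fox
derivative with respect to $b$. Since $\partial r=(a-1)\,\partial\omega$ and
$\det(a-1)=2-x$, we have
\begin{equation}\label{eq.fox}
\tau=\frac{\det\partial r}{\det(a-1)}=\det\partial\omega
\qquad\text{whenever } x\neq2.
\end{equation}

\subsection{Definition of multiplicity}\label{ss.mult}
Let $C$ be an irreducible curve on a surface $\{f=0\}$ in $\C^3$, and let
$\cO$ be the localization of $\C[x,y,z]/(f)$ at the prime ideal of $C$. This
is a one-dimensional Noetherian local ring. If $\cO/(h)$ is a field, then
$\cO$ is a discrete valuation ring with uniformizer $h$. A function then has
\emph{multiplicity} $k$ along $C$ if it is a unit times $h^k$. This is the
notion used in \cite{BTTU}.

\section{The Whitehead link $W$}\label{sec.W}

In this section $n=1$, so $\omega=ba(bab)^{-1}ab$. Let $\bar\omega$ be the
word $\omega$ with $a$ and $b$ exchanged. The words $\omega a^{-1}$ and
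$\bar\omega b^{-1}$ are the zero-framed longitudes \cite[Section 3.4]{Tr2}.
We keep the orientation convention of \cite{BTTU}, in which the longitudes
paired with $a$ and $b$ are the inverses of these words. Thus the
$(-3,-3)$-surgery adds the relations $\omega=a^{-2}$ and $\bar\omega=b^{-2}$.

\begin{proposition}\label{prop.fill}
We have $\pi_1(W(-3,-3))\cong\Z/3*\Z/3$ and
\[\Xirr(W(-3,-3))=L:=\{x+y=1,\ z=-1,\ v\neq2\}.\]
\end{proposition}

\begin{proof}
The relation $\omega=a^{-2}$ makes $a\omega=\omega a$ redundant. With $p=aba$
and $q=bab$, the two new relations read $q=p^2$ and $p=q^2$. These are
equivalent to $p^3=1$ and $pq=1$. As $pq=(ab)^3$, the group is
\[\langle a,b\mid (aba)^3=(ab)^3=1\rangle .\]
The words $aba$ and $ab$ form a basis of the free group, so this is
$\Z/3*\Z/3$. In an irreducible representation neither of them is scalar, and a
non-scalar matrix in $\SL_2\C$ has order three if and only if its trace is
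$-1$. Since $\Tr ab=z$ and $\Tr aba=xz-y$, the conditions are $z=-1$ and
$x+y=1$.
\end{proof}

\section{Odd-twisted Whitehead links}\label{sec.TW}

\subsection{The character variety and the torsion function}
The next proposition restates the formulas of \cite{Tr1,Tr2} and
\cite[Corollary 2]{NT} in our coordinates. A reader who accepts those formulas
may skip its proof. Put
\[F=Tu+\Delta S\,xy.\]

\begin{proposition}\label{prop.formulas}
We have $\Xirr(S^3-W_{2n-1})=\{SF=0,\ v\neq2\}$, and on this variety
\[\tau=Su+RA.\]
\end{proposition}

\begin{proof}
Let $a,b\in\SL_2\C$ satisfy $v\neq2$, and put $J=ba-ab$. Then
$\det J=\det(c-1)=-\Delta$, and $\Tr(Jg)=0$ for every $g$ that commutes with
$a$ or with $b$. Denote the adjugate of a matrix $g$ by $g^*=\Tr g-g$. Taking
adjugates of the traceless matrices $aJ$, $bJ$ and $J$ gives the first three
of the following rules, and the last two follow from them:
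\[Ja=a^{-1}J,\quad Jb=b^{-1}J,\quad J^2=\Delta,\quad
c-1=baJ,\quad d-1=-Jab.\]

\emph{The relation.} By \eqref{eq.power},
\[\omega=(E+S\,baJ)\,a\,(E-S\,Jab)=E^2a+ES\,(bJ-Jb)-\Delta S^2\,bab.\]
Modulo $\C+\C a$, the Cayley--Hamilton theorem gives $bab\equiv zb$ and
$ab+ba\equiv xb$. Hence
\[bJ-Jb=y(ab+ba)-2a-2bab\equiv-ub,\qquad
\omega\equiv-S(Eu+\Delta Sz)\,b=-\tfrac12SF\,b.\]
Thus $a\omega-\omega a=\frac12SF\,J$, which is zero if and only if $SF=0$.

\emph{The torsion.} Now assume $a\omega=\omega a$, and put $t=c^n$. From
$\partial c=b(1-a)b^{-1}$ and $\partial d=a^{-1}b^{-1}(a-1)$ we obtain
\[\partial(c^n)=(t-1)(a-1)b\,J^{-1},\qquad
\partial(d^n)=(d^n-1)a^{-1}(a-1)\,J^{-1}.\]
Since $ad^na^{-1}=b^{-1}t^{-1}b$, it follows that $tbt^{-1}=ba\omega^{-1}$ and
that
\[(\partial\omega)J=U+V,\qquad U=(t-1)(a-1)b,\quad
V=tb^{-1}(t^{-1}-1)b(a-1).\]
We use $\det(U+V)=\det U+\det V+\Tr(V^*U)$. Here $\det U=\det V=(2-T)(2-x)$.
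A cyclic permutation gives $\Tr(V^*U)=\Tr(\Gamma K)$, where
\[\Gamma=(a-1)b(a^{-1}-1)b^{-1}=(c^{-1}+1-x)+bJ,\qquad K=(t-1)b(1-t^{-1}).\]
The matrix $c^{-1}+1-x$ commutes with $t$, and $(1-t^{-1})(t-1)=T-2$, so
\[\Tr\bigl((c^{-1}+1-x)K\bigr)=(T-2)\Tr\bigl((c^{-1}+1-x)b\bigr)
=(T-2)(2-x)y.\]
Next, $K=tb+bt^{-1}-b-ba\omega^{-1}$ and $bJb=J$. The last two terms of $K$
contribute $-\Tr J-\Tr(Ja\omega^{-1})=0$ to $\Tr(bJK)$. Using $t=E+S\,baJ$ and
$t^{-1}=E-S\,abJ$, we get
\[\Tr(bJK)=\Tr(b^2Jt)+\Tr(Jt^{-1})=\Delta S(xy-z)-\Delta Sz=-\Delta Su.\]
Adding up, $-\Delta\det\partial\omega=(2-T)A-\Delta Su$. By \eqref{eq.fox},
this proves the formula for $x\neq2$. It extends by continuity, because the
plane $x=2$ is not a component of $\{SF=0\}$. Indeed, on the line $x=2$, $y=0$
we have $v=z^2+2$ and $SF=2zST\not\equiv0$.
\end{proof}

So the variety is the union of the surfaces $G=\{F=0,\ v\neq2\}$ and
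$\{v=v_j\}$ for $0<j<|n|$. These are its irreducible components \cite{Tr1},
and $G$ is the geometric one \cite{Tr2}. We use these two facts only to match
the wording of Theorem \ref{thm.TW}.

\subsection{The non-geometric components}

\begin{proposition}\label{prop.ng}
On the surface $\{v=v_j\}$, the torsion is identically zero if $j$ is even. If
$j$ is odd, its divisor consists of four lines, each of multiplicity one.
\end{proposition}

\begin{proof}
On this surface $S=0$ and $T=2(-1)^j$. So $\tau=RA$ is zero for even $j$, and
is a non-zero constant times $(x-2)(y-2)$ for odd $j$. Modulo $x-2$, the
equation $v=v_j$ becomes $(y-z)^2=v_j-2\neq0$, which defines two reduced
lines. In the same way $y-2$ cuts out two other reduced lines.
\end{proof}

\subsection{The geometric component}
Put
\[\tau'=Su+RB=\tau+4R(x+y),\qquad h=Su-\Delta R.\]
Note that $\tau'(x,y,z)=\tau(-x,-y,z)$.

\begin{lemma}\label{lem.key}
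In $\C[x,y,z]$ we have $\Delta\,\tau\tau'+4h^2=2Ru\,F$.
\end{lemma}

\begin{proof}
By \eqref{eq.quadric} and then \eqref{eq.pell},
\begin{align*}
\Delta\tau\tau'+4h^2
&=\Delta\bigl(S^2u^2+RSu(8+2xy)+R^2(u^2-4\Delta)\bigr)+4(Su-\Delta R)^2\\
&=\bigl((v+2)S^2+\Delta R^2\bigr)u^2+2\Delta RSu\,xy
=2Ru\,(Tu+\Delta S\,xy).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop.gc}
Let $C\subset G$ be an irreducible curve on which $\tau$ vanishes. Then $\tau$
has multiplicity two along $C$.
\end{proposition}

\begin{proof}
Let $\cO$ be the local ring of $G$ along $C$, as in Section \ref{ss.mult}.

\medbreak\noindent
\textbf{Case 1.} Suppose that $R$ is not identically zero on $C$, so that it
is a unit of $\cO$. By Lemma \ref{lem.key}, $h$ vanishes on $C$. Hence
$Su=\Delta R+h$ is a unit too. In $\cO/(h,\tau)$ we have $Su=\Delta R$ and
$A=-\Delta$. Using first $F=0$, and then $2(x+y)=4+xy-A$ and \eqref{eq.pell},
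we find there
\begin{equation}\label{eq.curve}
u=\frac{\Delta R}{S},\qquad xy=-\frac{TR}{S^2},\qquad x+y=\frac{R}{S^2}.
\end{equation}
In particular $\tau'=\tau+4R(x+y)$ is a unit of $\cO$. By Lemma \ref{lem.key},
\emph{$\tau$ is a unit times $h^2$}.

It remains to see that $\cO/(h)=\cO/(h,\tau)$ is a field. By \eqref{eq.curve},
each value of $v$ determines at most two points of $C$. So $v$ is not constant
on $C$, and $\cO$ contains $\C(v)$. By \eqref{eq.curve} again, $\cO/(h)$ is a
localization of a quotient of
\[\C(v)[x]/(S^2x^2-Rx-TR).\]
The discriminant $R(R+4TS^2)$ is non-zero, as $\deg R<\deg TS^2$. So this ring
is a product of fields, and the local ring $\cO/(h)$ is a field.

\medbreak\noindent
\textbf{Case 2.} Suppose that $R$ vanishes on $C$. Then $v$ is constant on $C$
and $T=2$ there. The equations $\tau=F=0$ become $Su=2u+\Delta Sxy=0$, so
$u=Sxy=0$ on $C$. If $v=-2$, then $S\neq0$, so $xy=z=0$ and $x^2+y^2=0$, which
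is a single point. Therefore $v\neq-2$, and \eqref{eq.pell} shows that $v$ is
a root $v_j$ of $S$.

This root is simple and $T$ is a unit, so $\cO/(S)$ is a localization of
\[\C[x,y,z]/(v-v_j,\,u)=\C[x,y]/\bigl(AB+4(v_j-2)\bigr).\]
The critical values of $AB=(x^2-4)(y^2-4)$ are $0$ and $16$, and
$v_j\neq\pm2$. So this plane curve is smooth, $\cO/(S)$ is a field, and $S$ is
a uniformizer. In $\cO$, the equations $F=0$ and \eqref{eq.pell} give
\[\tau=S^2\varepsilon,\qquad
\varepsilon=\frac{v+2}{T+2}\,A-\frac{\Delta}{T}\,xy.\]
On $C$ we have $T=2$, $2xy=A+B-8$ and $AB=-4\Delta\neq0$. Hence
$4\varepsilon=4A-\Delta B+8\Delta$ and $A\varepsilon=(A+\Delta)^2$ on $C$. If
$\varepsilon$ vanished on $C$, then $A$ and $B$ would be constant there, and
so would $x+y$, $xy$ and $z=xy/2$. This is impossible on a curve. Thus
\emph{$\tau$ is a unit times $S^2$}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.TW}]
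Combine Propositions \ref{prop.formulas}, \ref{prop.ng} and \ref{prop.gc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.W}]
For $n=1$ we have $S=R=1$. So $\Xirr(S^3-W)=G$, and $\tau=u+A=2(2+z-x-y)$
vanishes on the curve $L$ of Proposition \ref{prop.fill}. Conversely, every
curve on which $\tau$ vanishes falls under Case 1. On it $x+y=1$ by
\eqref{eq.curve}, and hence $z=-1$. By Propositions \ref{prop.gc} and
\ref{prop.fill}, we conclude that $D(\tau)=2L=2\,\Xirr(W(-3,-3))$.
\end{proof}

\begin{remark}
Case 1 occurs for every $n\neq0$. Given $v$ with $\Delta RS\neq0$, define
$x,y,u$ by \eqref{eq.curve}. Then \eqref{eq.pell} gives $A=-\Delta$ and
$AB=u^2-4\Delta$. So this point has the prescribed value of $v$, and
$F=\tau=0$ there. This is the curve found in \cite{BTTU}. Case 2 contributes
the curves $\{v=v_j,\ 2z=xy\}$ with $j$ even, which exist exactly when
$|n|\geq3$.
\end{remark}

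\end{document}
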